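\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\rk}{\operatorname{rk}}

\title[Algebraic links are $L$-space links]{Algebraic links are $L$-space links,\\ by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gorsky and N\'emethi that all large
surgeries on an algebraic link are $L$-spaces. It replaces the theory of rational
singularities and the Floer homology of plumbings by one induction on the number
of blow-ups, based on the surgery exact triangle.
\end{abstract}

\maketitle

\begin{definition}
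A rational homology 3-sphere $Y$ is an \emph{$L$-space} if
$\rk\HF(Y)=|H_1(Y;\mathbb Z)|$. A link in $S^3$ is an \emph{$L$-space link} if
every integral surgery on it whose coefficients are all large enough is an $L$-space.
\end{definition}

Background on $\HF$ can be found in \cite{OSprop,OSlens}; ranks may be taken over
$\mathbb Z$ or over $\mathbb Z/2$. Let $f=f_1\cdots f_r$ be a reduced germ at
$0\in\mathbb C^2$ with irreducible factors $f_i$, and let
$K=K_1\cup\dots\cup K_r\subset S^3$ be its link. Fix an embedded resolution $\pi$,
that is, a nonempty sequence of point blow-ups over $0$ after which the total
transform of $\{f=0\}$ has normal crossings. The strict transform of $\{f_i=0\}$
meets one exceptional curve $E_i$. Let $m_i$ be the order of vanishing of
$f_i\circ\pi$ along $E_i$. The aim of this note is a new proof of the following
result of Gorsky and N\'emethi, with their bound on the coefficients.

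\begin{theorem}[{\cite[Theorem 2]{GN}}]
\label{main}
The link $K$ is an $L$-space link. More precisely, the integral surgery
$S^3_{d_1,\dots,d_r}(K)$ is an $L$-space whenever $d_i>m_i$ for all $i$.
\end{theorem}

The case of knots is due to Hedden \cite[Theorem 1.10]{Hedden}. The proof in
\cite{GN} presents the surgery by a plumbing graph and observes that this graph is
rational. It then applies N\'emethi's theorem that rational graphs give $L$-spaces
\cite[Theorems 6.3, 8.3]{N}, which rests on a computation of $HF^+$ for almost
rational plumbings. Rasmussen \cite{R} later studied the $L$-space surgeries on
algebraic links by means of her classification of $L$-space graph manifolds and a
gluing theorem.

We keep the plumbing presentation from \cite{GN}, and then bound the rank of $\HF$
directly. The pattern of our induction comes from Ozsv\'ath and Szab\'o
\cite[Lemma 2.6]{OSplumb}; see also \cite[Lemma 2.5]{Liu} and \cite[Section 3]{Agol}
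for related uses of the exact triangle. Their lemma requires each weight to be at
most minus the valency, and this usually fails for the graphs at hand. What we add
is a class of graphs which covers all large surgeries on $K$ and is closed under
deleting and contracting the vertex created by the last blow-up.

A \emph{graph} will be a finite forest with integer weights on its vertices. It
encodes a framed link, with an unknot for each vertex, framed by the weight, and a
clasp for each edge. Surgery on this link gives the plumbed manifold $Y(G)$, and
$Y(\varnothing)=S^3$. Let $Q_G$ be the matrix with the weights on the diagonal, $1$
for adjacent vertices, and $0$ elsewhere. Put
\[
\det G=\det(-Q_G),\qquad \det\varnothing=1,\qquad h(G)=\rk\HF(Y(G)).
\]
If $\det G>0$, then $Y(G)$ is a rational homology sphere with $|H_1|=\det G$.
The \emph{deletion} $G-v$ is obtained by removing the vertex $v$ and its edges. If
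$v$ has valency at most $2$, the \emph{contraction} $G/v$ is obtained from $G-v$ by
adding $1$ to the weight of each neighbour of $v$, and joining the neighbours if
there are two. Neither graph depends on the weight of $v$.
Two standard facts will be used.

\smallskip
(a) \emph{Blowing down} \cite{Neumann}, \cite[Chapter 5]{GS}. If $v$ has weight $-1$
and valency at most $2$, then $Y(G)=Y(G/v)$. Also $\det G=\det(G/v)$, as one sees by
clearing the row and column of $v$ in $-Q_G$. In this case $G$ is a \emph{blow-up} of
$G/v$. Likewise, $Y(G)$ does not change if we remove a leaf of weight $+1$ and
subtract $1$ from the weight of its neighbour.

\smallskip
(b) \emph{Ranks} \cite[Proposition 5.1, Theorem 9.16]{OSprop}. One has
$\rk\HF(S^3)=1$, and $\rk\HF(Y)\ge|H_1(Y;\mathbb Z)|$ for every rational homology
sphere $Y$. If $Y'$ and $Y''$ are obtained from a closed oriented 3-manifold $Y$ by
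surgeries on the same knot with consecutive integral framings, then the groups $\HF$
of these three manifolds form an exact triangle. In particular,
$\rk\HF(Y'')\le\rk\HF(Y')+\rk\HF(Y)$.

\begin{lemma}
\label{dc}
Let $v$ be a vertex of $G$ of valency at most $2$ and weight $-n\le-1$. Then
\begin{align*}
\det G&=\det(G/v)+(n-1)\det(G-v),\\
h(G)&\le h(G/v)+(n-1)\,h(G-v).
\end{align*}
\end{lemma}

\begin{proof}
For $n=1$ this is (a). Lowering the weight of $v$ by one adds $\det(G-v)$ to the
determinant, by linearity in the row of $v$. It adds at most $h(G-v)$ to $h$, by (b)
applied to the unknot of $v$, viewed as a knot in $Y(G-v)$.
\end{proof}

Borrowing a term from \cite{GN}, we call a graph \emph{smooth} if it is obtained from
the empty graph by blow-ups. We write $G\le\Gamma$ if $G$ is obtained from $\Gamma$ by
deleting some vertices, deleting some edges, and lowering some weights. This relation
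is reflexive and transitive. The next statement is the heart of the proof.

\begin{theorem}
\label{key}
If $\Gamma$ is smooth and $G\le\Gamma$, then $\det G>0$ and $h(G)\le\det G$.
Hence, by \textup{(b)}, $Y(G)$ is an $L$-space.
\end{theorem}

\begin{proof}
We use induction on the number of vertices of $\Gamma$. For the empty graph,
$h=\det=1$. Otherwise let $v$ be the vertex created by the last blow-up. It has weight
$-1$ and valency at most $2$ in $\Gamma$. The graph $\Gamma/v$ is smooth, so both
inequalities hold for all graphs $\le\Gamma/v$. By the definition of contraction,
$\Gamma-v\le\Gamma/v$.

If $v$ is not a vertex of $G$, then $G\le\Gamma-v\le\Gamma/v$ and we are done. If it
is, then it has valency at most $2$ and weight $-n\le-1$ in $G$, and
\[
G-v\le\Gamma-v\le\Gamma/v,\qquad G/v\le\Gamma/v.
\]
The last relation holds because the neighbours of $v$ in $G$ are neighbours of $v$ in
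$\Gamma$: any weight raised or edge added in forming $G/v$ is also raised or added in
forming $\Gamma/v$. Thus both inequalities hold for $G-v$ and $G/v$, and
Lemma~\ref{dc} gives them for $G$.
\end{proof}

It remains to express the surgeries on $K$ in these terms, which we do essentially as
in \cite{GN}. Given a graph $\Gamma$, vertices $v_1,\dots,v_r$ (not necessarily
distinct) and $k\in\mathbb Z^r$, let $\Gamma(k)$ be the graph obtained by attaching to
each $v_i$ a new leaf of weight $k_i$.

\begin{lemma}
\label{leaves}
If all $k_i\ge1$, then $Y(\Gamma(k))=Y(G)$ for some $G\le\widetilde\Gamma$, where
$\widetilde\Gamma$ is obtained from $\Gamma$ by a sequence of blow-ups.
\end{lemma}

\begin{proof}
If $k_i\ge2$, blow up the edge joining $v_i$ to the $i$-th leaf. This replaces $\Gamma$
by a blow-up of $\Gamma$, the vertex $v_i$ by the new vertex, and $k_i$ by $k_i-1$; the
other $v_j$ and $k_j$ stay the same. Repeating, we reach
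$\widetilde\Gamma(1,\dots,1)$. Now remove the $r$ leaves of weight $+1$ by (a). This
only lowers weights of $\widetilde\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma$ be the dual graph of the exceptional curves of $\pi$, weighted by
self-intersection, and let $v_i$ be the vertex of $E_i$. By construction, $\Gamma$ is
smooth. We recall the usual picture of $K$ (see \cite[Chapter V]{EN}). The preimage
under $\pi$ of a small ball is the plumbing of disc bundles along $\Gamma$, and the
strict transform of $\{f_i=0\}$ is a fibre of the bundle over $E_i$. So
$S^3=Y(\Gamma)$, and in this surgery diagram $K_i$ is a meridian of the unknot of $v_i$.

The $0$-framing of this meridian in the diagram is given by the boundary of a nearby
fibre. In local coordinates with $E_i=\{s=0\}$ and $f_i\circ\pi=s^{m_i}t$, this
boundary is the circle $\{|s|=\varepsilon,\ t=\delta\}$. Along it $f_i$ winds $m_i$
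times around zero, so its linking number with $K_i$ in $S^3$ is $m_i$. Therefore
\[
S^3_{d_1,\dots,d_r}(K)=Y(\Gamma(k)),\qquad k_i=d_i-m_i.
\]
If all $d_i>m_i$, this is an $L$-space by Lemma~\ref{leaves} and Theorem~\ref{key}.
\end{proof}

\begin{remark}
(a) As a statement, Theorem~\ref{key} is not new: the components of $G$ are rational
graphs, so it also follows from \cite{N}. The point is that this special case, which is
all that Theorem~\ref{main} needs, has a direct proof.

(b) The borderline case noted in \cite{GN} follows too: if the $v_i$ are distinct, then
$d_i\ge m_i$ suffices. Indeed, treat the leaves of positive weight as in
Lemma~\ref{leaves}, and then cancel each leaf of weight $0$ against its neighbour
\cite{Neumann}. The cancellation only deletes vertices of $\widetilde\Gamma$, so
Theorem~\ref{key} still applies.

(c) The proof works for any numerical invariant of 3-manifolds with the three rank
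properties in fact (b). The dimension of framed instanton homology is one such
invariant; see \cite[Section 3]{Agol}.
\end{remark}

\begin{example}
For $f=x^2-y^3$ and the minimal embedded resolution, $\Gamma$ is the chain
$(-3,-1,-2)$ and $m_1=6$. The $7$-surgery is given by the chain $G=(-3,-2,-2)$. If $v$ is
the middle vertex, then $G/v=\Gamma/v=(-2,-1)$, while $G-v$ consists of two isolated
vertices of weights $-3$ and $-2$. Lemma~\ref{dc} reads $7=1+6$. The relation
$G-v\le\Gamma/v$ shows why we allow the deletion of edges.
\end{example}

The note \cite{GN} ends with a version of Theorem~\ref{main} for links in the
Poincar\'e sphere $\Sigma(2,3,5)=Y(E_8)$, where all weights of $E_8$ are $-2$. To obtain
it, we only have to change the base of the induction.

\begin{theorem}
Let $\Gamma$ be obtained from $E_8$ by blow-ups, and let $K\subset Y(\Gamma)=\Sigma(2,3,5)$
be a union of meridians of vertices of $\Gamma$. Then all sufficiently large integral
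surgeries on $K$ are $L$-spaces.
\end{theorem}

\begin{proof}
These surgeries are of the form $Y(\Gamma(k))$ with all $k_i\ge1$. By Lemma~\ref{leaves}
and the inductive step of Theorem~\ref{key}, it is enough to show that $\det G>0$ and
$h(G)\le\det G$ for all $G\le E_8$. If all weights of $G$ are $-2$, then $G$ is a disjoint
union of $ADE$ diagrams. So $\det G>0$, and $Y(G)$ is a connected sum of spherical
manifolds, hence an $L$-space \cite[Section 2]{OSlens}. Otherwise some vertex $v$ has
weight less than $-2$. Raise this weight by one to get $G'\le E_8$. As in the proof of
Lemma~\ref{dc}, we have $\det G=\det G'+\det(G-v)$ and $h(G)\le h(G')+h(G-v)$. We conclude
by induction on the sum of the absolute values of the weights.
\end{proof}

\end{document}
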